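\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{abstract}
  The monomial group $G(m,1,n)$ acts on the internal zonotopal algebra
  of the Gale dual of its reflection arrangement. Berget proved that
  the top degree component is induced from a character of an abelian
  subgroup of order $mn$. We give a short proof that uses only linear
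  algebra. The inducing vector is a power of one explicit linear form,
  and its translates are told apart by the rank of a weighted graph
  Laplacian. The same method shows that the top component is induced
  from the subgroup generated by a Coxeter element, whether or not $m$
  and $n$ are coprime.
\end{abstract}

\title[Laplacians and internal zonotopal algebras]{Graph Laplacians
  and the Internal Zonotopal Algebra of $G(m,1,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
When a finite group preserves a hyperplane arrangement, it acts on the
algebras built from that arrangement, and the resulting
representations are often induced from one dimensional characters. The
most direct explanation one can ask for is a line whose translates
decompose the representation as a direct sum.

Here we find such a line in a zonotopal algebra. For an arrangement
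$\A$ in a vector space $V$, let $\rho_\A(h)$ count the hyperplanes of
$\A$ that miss the vector $h$. The internal zonotopal algebra of $\A$
\cite{holtzRon,ardilaPostnikov} is
\[
  S_{\A,-2}=\Sym(V)/\la h^{\rho_\A(h)-1} : 0\neq h\in V\ra .
\]
Let $W=G(m,1,n)$ be the group of $n$-by-$n$ monomial matrices whose
non-zero entries are $m$th roots of unity, and put
$\omega=e^{2\pi\ii/m}$ and $\zeta=e^{2\pi\ii/n}$. Our purpose is to
give a simple proof of the following result.

\begin{theorem*}[Berget {\cite[Theorem~9.1 and Corollary~9.2]{berget}}]
  Let $m,n\geq2$, and let $\G^\perp$ be the Gale dual of the
  reflection arrangement $\G$ of $W$. Let $C\subset W$ be generated by
  an $n$-cycle $c$ and the scalar matrix $z=\omega I$. The top
  component of $S_{\G^\perp,-2}$ has degree $n-1$ and is isomorphic to
  \[
    \Ind_C^W(\chi),\qquad\text{where }\chi(c)=\zeta,\quad
    \chi(z)=\omega^{n-1}.
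  \]
  If $m$ and $n$ are coprime then $C$ is generated by a Coxeter
  element at which $\chi$ takes the value $\zeta\omega^{n-1}$.
\end{theorem*}

Our proof has two steps. A quadratic relation bounds the dimension of
the top component by the index of $C$. We then write down a linear
form $u$ for which $C$ acts on $u^{n-1}$ by $\chi$, and show that the
translates of $u^{n-1}$ by coset representatives are linearly
independent. This comes down to finding a non-constant null vector of
a Laplacian matrix. The argument includes type~A as the case $m=1$. In
the last section, which the proof does not depend on, we remove the
coprimality hypothesis from the description by a Coxeter element.

The only earlier proof we know is Berget's. It finds the dimension of
the algebra from the Hilbert series formula of Holtz and Ron
\cite{holtzRon} and the factorization theorem of Orlik and Solomon
\cite{orlikSolomon}, deduces a presentation, and reduces to
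type~A. That case rests on a Gr\"obner basis checked by computer, on
Mathieu's identification of the resulting module with the Lie
representation \cite{mathieu}, and on Klyachko's theorem that the Lie
representation is induced from a cyclic group \cite{klyachko}. None of
these results is used here.

Three ideas are borrowed, although we prove everything we need. The
quadratic relations in Lemma~\ref{lem:span} are those of
\cite[Theorem~7.1]{berget}, and we apply them as in the usual broken
circuit basis of a supersolvable arrangement
\cite{bjornerZiegler}. Mapping an internal zonotopal algebra to an
exterior algebra, as in Proposition~\ref{prop:test}, is due to
Cachazo, Early, Guevara and Mizera \cite[Section~2.3]{cegm} for the
braid arrangement, and to Crowley and Proudfoot
\cite[Lemma~2.1]{crowleyProudfoot} in general. The map in
Section~\ref{sec:coxeter} is theirs, evaluated at a point, and the map
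in Section~\ref{sec:main} is a truncated version. We do not need the
harder fact that their map is injective
\cite[Theorem~A]{crowleyProudfoot}. Lastly, the null vector in case
(c) of the main proof, and those in Section~\ref{sec:coxeter}, are
adapted from the work of Cachazo, He and Yuan on the orthogonality of
solutions to the scattering equations \cite[Proposition~1]{chy}. What
we add is the form $u$, and the observation that this orthogonality,
applied at roots of unity, yields both the dimension and the
representation.

\section{A worked example}
We first illustrate the proof for $W=G(2,1,3)$, where $C$ has index
$8$. The Gale dual lives in the $6$ dimensional space $K$ of linear
dependencies among the nine vectors $e_i$ and $e_i\pm e_j$. Let
$y_{ij}^\pm\in K$ be the dependency that expresses $e_i\pm e_j$ in
terms of $e_i$ and $e_j$. By Lemma~\ref{lem:span}, the eight products
$y_{12}^\pm y_{13}^\pm$ and $y_{12}^\pm y_{23}^\pm$ span the degree
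$2$ part of the algebra.

Put $x=(\zeta,\zeta^2,1)$. Given $h\in K$, give the edge $ij$ of a
triangle the weight $a_{ij}$ obtained by dividing the coefficient of
$y_{ij}^-$ in $h$ by $x_i-x_j$. The Laplacian of this weighted
triangle has rank $2$ exactly when
\[
  D(h)=a_{12}a_{23}+a_{23}a_{31}+a_{31}a_{12}
\]
is non-zero. Now take
\[
  u=\frac{y_{12}^-}{\bar x_1-\bar x_2}+\frac{y_{23}^-}{\bar x_2-\bar x_3}
  +\frac{y_{31}^-}{\bar x_3-\bar x_1}.
\]
The weights of $u$ are all $1/3$, so $D(u)\neq0$. The weights of
$(12)u$ are $-1/3$, $-\zeta/3$ and $-\zeta^2/3$, so $D((12)u)=0$. If
we apply to $u$ or $(12)u$ the sign change of one coordinate, only one
non-zero weight remains and $D$ vanishes again. This accounts for all
eight cosets of $C$. Proposition~\ref{prop:test} turns this pattern of
vanishing into the statement that the eight translates of $u^2$ form a
basis of the degree $2$ part.

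\section{Gale duality}\label{sec:gale}
Let $e_1,\dots,e_n$ be the standard basis of $\CC^n$, and let
$v\cdot v'=\sum_i v_iv_i'$ be the standard bilinear form. Each element
of $W$ is uniquely a product $t\sigma$, where $t=\diag(t_1,\dots,t_n)$
has $t_i^m=1$ and $\sigma\in\mathfrak S_n$ acts by
$\sigma e_i=e_{\sigma(i)}$. The hyperplanes of $\G$ are perpendicular
to the lines
\[
  \CC e_i,\qquad \CC(e_i-ae_j)\quad(i\neq j,\ a^m=1).
\]
We call these the \emph{root lines}, and we call any non-zero vector
on one of them a \emph{root}.

Let $\CC^\G$ be the external direct sum of the root lines. A root
$\alpha$, viewed as an element of its own summand, is written
$[\alpha]$. Thus $[\lambda\alpha]=\lambda[\alpha]$, and $W$ acts by
$w[\alpha]=[w\alpha]$. Let $K$ be the kernel of the map
$\CC^\G\to\CC^n$ that adds up the components. The Gale dual $\G^\perp$
has one hyperplane in $K$ for each root line, on which the
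corresponding component vanishes. The algebra we study is therefore
\[
  S=S_{\G^\perp,-2}=\Sym(K)/\la h^{\rho(h)-1}:0\neq h\in K\ra,
\]
where $\rho(h)$ is the number of non-zero components of $h$. The group
$W$ preserves $K$ and $\rho$, so it acts on each graded piece
$S_d$. This is the action of \cite[Section~6.3]{berget}, where $[e_i]$
and $[e_i-\omega^ke_j]$ are called $h_i$ and $h_{ij}^k$.

For a root $\alpha=\sum_i\alpha_ie_i$ put
\[
  y(\alpha)=[\alpha]-\sum_i\alpha_i[e_i]\in K .
\]
The rule $[\alpha]\mapsto y(\alpha)$ is an equivariant projection of
$\CC^\G$ onto $K$ that kills each $[e_i]$. Hence $K$ is spanned by
the elements $y(e_j-ae_i)$ with $i<j$ and $a^m=1$.

\section{The internal zonotopal ideal}
\subsection{A spanning set}
The squares among the defining relations give an upper bound.

\begin{lemma}\label{lem:span}
  We have $S_d=0$ for $d\geq n$, and
  $\dim S_{n-1}\leq m^{n-1}(n-1)!$.
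\end{lemma}
\begin{proof}
  Call $y(e_j-ae_i)$, with $i<j$, a generator of \emph{level}
  $j$. There are $m(j-1)$ generators of level $j$. Each has three
  non-zero components, so its square is zero in $S$.

  Let $y(\alpha)$ and $y(\beta)$ be distinct generators of level
  $j$. Then $\delta=\alpha-\beta$ is a root in the span of
  $e_1,\dots,e_{j-1}$, so $y(\delta)$ is zero or a multiple of a
  generator of lower level. The element
  $y(\alpha)-y(\beta)-y(\delta)=[\alpha]-[\beta]-[\delta]$ also has
  three non-zero components. Expanding its square gives
  \[
    y(\alpha)y(\beta)=\bigl(y(\beta)-y(\alpha)\bigr)y(\delta)
    \quad\text{in }S .
  \]
  Each use of this rule lowers the sum of the levels in a monomial. So
  $S$ is spanned by monomials with at most one factor from each of the
  levels $2,\dots,n$, and both claims follow.
\end{proof}

\subsection{A test for induced representations}
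The bound in Lemma~\ref{lem:span} equals $|W|/mn$. We will show that
it is attained by computing ranks of matrices.

\begin{proposition}\label{prop:test}
  Let $H\subset W$ be a subgroup of order $mn$ that acts on a vector
  $u\in K$ by a character $\psi$. Suppose that $h\mapsto M_h$ is a
  linear map from $K$ to $n$-by-$n$ matrices such that
  \begin{enumerate}
  \item[(i)] $\rk M_h\leq\rho(h)-2$ for all non-zero $h\in K$;
  \item[(ii)] $\rk M_u=n-1$, and $\rk M_{wu}<n-1$ for all
    $w\in W\setminus H$.
  \end{enumerate}
  Then the vectors $wu^{n-1}$, with $w$ running over representatives
  of $W/H$, form a basis of $S_{n-1}$. In particular,
  $S_{n-1}\cong\Ind_H^W(\psi^{n-1})$.
\end{proposition}
\begin{proof}
  In the exterior algebra on $f_1,\dots,f_n,g_1,\dots,g_n$, put
  \[
    \phi(h)=\sum_{i,j}(M_h)_{ij}\,f_i\wedge g_j .
  \]
  Separate changes of basis in the $f$'s and the $g$'s bring this to
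  the form $f_1\wedge g_1+\dots+f_r\wedge g_r$ with $r=\rk M_h$. Hence
  $\phi(h)^d=0$ if and only if $d>\rk M_h$. Two-forms commute, so
  $\phi$ extends to an algebra homomorphism on $\Sym(K)$, and by (i)
  it descends to $S$. By (ii),
  \[
    \phi(u^{n-1})\neq0,\qquad \phi(wu^{n-1})=0\quad(w\notin H).
  \]

  Let $w_1,w_2,\dots$ represent the cosets $W/H$. Applying
  $\phi\circ w_k^{-1}$ to a relation $\sum_l\lambda_lw_lu^{n-1}=0$
  gives $\lambda_k=0$. So these $m^{n-1}(n-1)!$ vectors are linearly
  independent, and they form a basis by Lemma~\ref{lem:span}. Thus
  $S_{n-1}$ is the direct sum of the translates $w_l\CC u^{n-1}$ of a
  line on which $H$ acts by $\psi^{n-1}$, which is what it means to be
  induced from that character.
\end{proof}

\section{The main theorem}\label{sec:main}
All $n$-cycles are conjugate and $z$ is central, so we may assume that
$ce_i=e_{i+1}$, with subscripts modulo $n$. The group
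$C=\la c\ra\times\la z\ra$ has order $mn$. For $p\in\CC^n$ with
distinct coordinates, define
\[
  u(p)=\sum_{i<j}\frac{y(e_i-e_j)}{p_i-p_j}\in K .
\]
Let $x=(\zeta,\zeta^2,\dots,\zeta^n)$, let $\bar x$ be its complex
conjugate, and put $u=u(\bar x)$.

\begin{theorem}\label{thm:main}
  The top component of $S$ is $S_{n-1}$. It has a basis consisting of
  the vectors $wu^{n-1}$, with $w$ running over representatives of
  $W/C$, and
  \[
    S_{n-1}\cong\Ind_C^W(\chi),\qquad\text{where }
    \chi(c)=\zeta,\quad\chi(z)=\omega^{n-1}.
  \]
\end{theorem}
\begin{proof}
  Each summand of $u(p)$ is symmetric in $i$ and $j$, so
  $\sigma u(p)=u(\sigma p)$ for $\sigma\in\mathfrak S_n$. Since
  $c\bar x=\zeta\bar x$, we get $cu=\zeta^{-1}u$. Also $zu=\omega
  u$. Hence $C$ acts on $u$ by a character whose $(n-1)$st power is
  $\chi$.

  For $h\in K$ and $i\neq j$, write the component of $h$ on the line
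  $\CC(e_i-e_j)$ as $h_{ij}[e_i-e_j]$. Let $M_h$ be the Laplacian of
  the complete graph with edge weights $h_{ij}/(x_i-x_j)$:
  \[
    M_h=\sum_{i<j}\frac{h_{ij}}{x_i-x_j}(e_i-e_j)(e_i-e_j)^T,\qquad
    (M_hv)_i=\sum_{j\neq i}h_{ij}\,\frac{v_i-v_j}{x_i-x_j}.
  \]
  By Lemma~\ref{lem:span} there is nothing above degree $n-1$, so it
  suffices to check the two conditions of Proposition~\ref{prop:test}.

  \smallskip\noindent\emph{Condition} (i). Let $h\neq0$. The image of
  $M_h$ lies in the span $U$ of those $e_i-e_j$ with
  $h_{ij}\neq0$. The lines $\CC(e_i-e_j)$ are precisely the root lines
  on which the sum of the coordinates vanishes. Since the components
  of $h$ add up to zero, $h$ cannot have exactly one non-zero
  component on the other root lines. If it has two or more, then
  $\dim U\leq\rho(h)-2$ and we are done. If it has none, then
  \[
    M_hx=\sum_{i<j}h_{ij}(e_i-e_j)=0 .
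  \]
  This dependency shows that $\dim U\leq\rho(h)-1$. As $M_h$ is
  symmetric, it also shows that the image of $M_h$ lies in
  $U\cap x^\perp$. This is a proper subspace of $U$ because the $x_i$
  are distinct.

  \smallskip\noindent\emph{Condition} (ii). Every $M_h$ kills the
  constant vectors. We must show that $M_u$ has no other null vectors,
  and that $M_{wu}$ has one whenever $w\notin C$. Write $w=t\sigma$
  and $p=\sigma\bar x$, so that $wu=t\,u(p)$.

  (a) For $w=1$ we have
  \[
    \bar v\cdot M_uv=\sum_{i<j}\frac{|v_i-v_j|^2}{|x_i-x_j|^2},
  \]
  so every null vector $v$ is constant.

  (b) Suppose that $t$ is not scalar. Since
  $t[e_i-e_j]=[t_ie_i-t_je_j]$, we have $(wu)_{ij}=0$ unless
  $t_i=t_j$. So $(t_1,\dots,t_n)$ is a non-constant null vector.

  (c) Suppose that $t$ is scalar and $\sigma\notin\la c\ra$. Then $wu$
  is a multiple of $u(p)$. Put $v_i=x_ip_i$. This vector is not
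  constant, because $v_{\sigma(i)}=\zeta^{\sigma(i)-i}$. From
  $v_i-v_j=x_i(p_i-p_j)+p_j(x_i-x_j)$ we get
  \[
    (M_{u(p)}v)_i=\sum_{j\neq i}\frac{v_i-v_j}{(x_i-x_j)(p_i-p_j)}
    =\sum_{j\neq i}\frac1{1-x_j/x_i}-\sum_{j\neq i}\frac1{1-p_i/p_j}.
  \]
  Both $x_j/x_i$ and $p_i/p_j$ run once through the $n$th roots of
  unity other than $1$. The two sums cancel, so $v$ is a null vector.
\end{proof}

As in \cite{berget,rrs}, a Coxeter element of $W$ is an element having
an eigenvalue of multiplicative order $mn$. The next statement
completes the proof of the theorem in the introduction.

\begin{corollary}\label{cor:coprime}
  If $m$ and $n$ are coprime then $cz$ is a Coxeter element, it
  generates $C$, and
  $S_{n-1}\cong\Ind_{\la cz\ra}^W(\zeta\omega^{n-1})$.
\end{corollary}
\begin{proof}
  The eigenvalue $\zeta\omega$ of $cz$ has order $mn=|C|$, and
  $\chi(cz)=\zeta\omega^{n-1}$.
\end{proof}

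\begin{remark}
  The subgroup $G(m,1,n-1)$ fixing $e_n$ meets $C$ trivially and has
  order $|W|/|C|$, so it is a set of coset representatives. By
  Theorem~\ref{thm:main}, $S_{n-1}$ restricts to its regular
  representation, as in \cite[Corollary~7.2]{berget}.
\end{remark}

\begin{remark}
  Starting from the list of root lines, we never used that $m>1$. For
  $m=1$ the substitution $e_i\mapsto e_i-e_{n+1}$ identifies these
  lines with the root lines of $\mathfrak S_{n+1}$. In this case
  Theorem~\ref{thm:main} and the previous remark give the type~A
  result \cite[Theorem~8.1]{berget}.
\end{remark}

\section{Coxeter elements}\label{sec:coxeter}
When $m$ and $n$ have a common factor, $C$ is not cyclic. We show that
$S_{n-1}$ is nevertheless induced from a cyclic group, by replacing
$x$ with a regular eigenvector of a Coxeter element in the sense of
Springer \cite{springer}. Let $\xi=e^{2\pi\ii/mn}$ and
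$q=(\xi,\xi^2,\dots,\xi^n)$. Define $\gamma\in W$ by
$\gamma e_i=e_{i+1}$ for $i<n$ and $\gamma e_n=\omega e_1$. Then
$\gamma^n=z$ and $\gamma\bar q=\xi\bar q$, so $\gamma$ is a Coxeter
element of order $mn$.

\begin{theorem}
  For all $m,n\geq2$ we have
  $S_{n-1}\cong\Ind_{\la\gamma\ra}^W(\xi^{n-1})$.
\end{theorem}
\begin{proof}
  In the sums below, $\alpha$ runs over one root from each root line;
  the summands do not depend on the choices. For
  $h=\sum_\alpha h_\alpha[\alpha]\in K$ put
  \[
    N_h=\sum_\alpha\frac{h_\alpha}{\alpha\cdot q}\,\alpha\alpha^T .
  \]
  No $\alpha\cdot q$ is zero, and $N_h$ is symmetric and kills $q$. So
  condition (i) of Proposition~\ref{prop:test} holds as before: for
  $h\neq0$, the image lies in $U\cap q^\perp\subsetneq U$, where $U$
  is spanned by the $\rho(h)$ dependent roots with $h_\alpha\neq0$.

  Let $p\in Wq$ and fix $i$. The numbers $\eta=ap_j/p_i$, with
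  $j\neq i$ and $a^m=1$, run once through the $mn$th roots of unity
  that are not $m$th roots of unity. This set is closed under
  inversion and $\frac1{1-\eta}+\frac1{1-\eta^{-1}}=1$, so
  \begin{equation}\label{eq:half}
    \sum_{j\neq i}\sum_{a^m=1}\frac1{1-ap_j/p_i}=\frac{m(n-1)}2 .
  \end{equation}
  Put $s_\alpha=-m(n-1)/2$ on the lines $\CC e_i$ and $s_\alpha=1$ on
  the others. Then \eqref{eq:half} says that
  \[
    u'(p)=\sum_\alpha\frac{s_\alpha}{\alpha\cdot p}[\alpha]
  \]
  lies in $K$. Each $w\in W$ is unitary, so $wu'(p)=u'(\bar wp)$. In
  particular $\gamma u'(q)=\xi u'(q)$. It remains to check condition
  (ii) for $u'(q)$ and $H=\la\gamma\ra$.

  The matrix
  \[
    N_{u'(p)}=\sum_\alpha
    \frac{s_\alpha\,\alpha\alpha^T}{(\alpha\cdot p)(\alpha\cdot q)}
  \]
  kills both $p$ and $q$, so its rank is less than $n-1$ unless they
  are proportional. If $p=\bar wq$ is proportional to $q$, the factor
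  is a power of $\xi$, so $\bar wq=\bar\gamma^kq$ for some $k$. Only
  the identity of $W$ fixes $q$, and hence $w=\gamma^k$.

  Finally take $p=q$, and use coordinates
  $v=(q_1b_1,\dots,q_nb_n)$. For $\alpha=e_i-ae_j$ put
  $\theta=1/(1-aq_j/q_i)$. Then $\theta+\bar\theta=1$, and
  \[
    \Bigl(\frac{\alpha\cdot v}{\alpha\cdot q}\Bigr)^2
    =(\theta b_i+\bar\theta b_j)^2
    =\theta b_i^2+\bar\theta b_j^2-|\theta|^2(b_i-b_j)^2 .
  \]
  When we sum over these roots, \eqref{eq:half} shows that the terms
  $\theta b_i^2+\bar\theta b_j^2$ cancel the contribution of the roots
  $e_1,\dots,e_n$. What is left is
  \[
    v\cdot N_{u'(q)}v
    =-\sum_{i<j}\sum_{a^m=1}\frac{(b_i-b_j)^2}{|q_i-aq_j|^2}.
  \]
  On real vectors $b$ this quadratic form is negative semidefinite and
  vanishes only on the constants, so its rank is $n-1$.
\end{proof}

\end{document}
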